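# A short proof of the companion section theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hameister and Ngô proved that the companion matrix defines a canonical section of $[\mathfrak g/G]\to\mathfrak g/\!\!/G$ for symplectic groups, special orthogonal groups and $G_2$. Their proof for $G_2$ relies on computer algebra. We give an elementary proof of the whole theorem. For $G_2$ we exhibit a basis of the spectral algebra in which the required 3-form is the standard constant one, so that only a five-line invariance check remains. One triangular Gram matrix handles the other three families.

## 1. Introduction

Let $k$ be a field of characteristic $\ne2$. Let $G\subset \mathrm{GL}(V)$ be a symplectic group, a special orthogonal group or a group of type $G_2$, in its standard representation of dimension $N$. Put
$$A=k[\mathfrak g]^G,\qquad \mathfrak c=\operatorname{Spec}A,\qquad B=A[x]/(f),$$
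where $f\in A[x]$ is the characteristic polynomial on $V$. Then $\operatorname{Spec}B$ is the pullback to $\mathfrak c$ of the universal spectral cover of $\mathrm{GL}_N$. The companion matrix is the matrix of multiplication by $x$ on $B$.

Let $R$ be the normalization of $B$ if $G$ is even orthogonal, and let $R=B$ otherwise.

**Theorem** ([HN, Theorem 3.1]). *The $A$-module $R$ is free of rank $N$ and carries a canonical tensor defining a $G$-reduction. With this reduction, multiplication by $x$ defines a section of $[\mathfrak g/G]\to\mathfrak c$. If $G$ is not even orthogonal, the map $\mathfrak c\to\mathfrak{gl}_N/\!\!/\mathrm{GL}_N$ is a closed embedding.*

The hypotheses on $k$ recorded in [HN, §6] exclude characteristic $2$, and also characteristic $3$ for $G_2$. We allow characteristic $3$, and we do not assume that $G$ is split.

### Previous work

The only proof of the full theorem that I know is that of Hameister and Ngô [HN]. It uses Euler's trace formula for $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, and the dualizing sheaf and the different for $\mathrm{SO}_{2n}$.

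The hard case is $G_2$. There a 3-form is found by solving linear and quadratic equations in 49 unknowns in Macaulay2. Its formula has denominators, which are shown to cancel. Invariance and nondegeneracy are checked by computer, the latter by sums over $7!$ permutations [HN, §3.5 and Appendix A]. A second construction in [HN, §4] glues forms coming from two subcovers and identifies the result with the computed form.

Over $\mathbb C$, Friedman and Morgan [FM, Theorem 1] identify the action of the Kostant section [K] on a minuscule representation with a multiplication operator. This applies to $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n}$. For $\mathrm{SO}_{2n+1}$ and $G_2$ their map has a kernel.

### What is new

1. For $G_2$ one has $f=x(z^2-2b)$ with $z=x^3-ax$. We observe that in the basis
$$1,\quad x,\quad x^2,\quad z,\quad xz,\quad x^2z,\quad z^2-b,$$
multiplication by $x$ preserves the standard 3-form. This form has constant coefficients, so there is no integrality or nondegeneracy to prove (§3).
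2. One formula and one Gram matrix treat all three classical families, without trace forms or duality theory (§4).
3. As a complement, we characterize the tensors by a uniqueness property (§5).

The proof uses only the definitions of the groups and their rings of invariants. It uses neither the Kostant section nor any result of [HN].

Several ingredients are known. The top-coefficient pairing of §4 appears in [BG] for odd orthogonal groups, and in [HN] for these and for symplectic groups. The use of the normalization is due to Hitchin [H1], and its presentation is the one in [HN]. The cubic $z$ appears in [H2] and [HN]. Our $G_2$ matrix has the shape familiar from [K], a principal nilpotent plus an upper triangular part.

## 2. Conventions

### The groups

Each group is the stabilizer of a system of tensors on $V$.

* A symplectic group fixes a nondegenerate alternating form.
* A special orthogonal group fixes a nondegenerate symmetric form and a generator $e$ of $\bigwedge^NV$. Let $J$ be the Gram matrix in a basis with wedge product $e$, and put $\delta=\det J$. If $N$ is odd, we multiply the form by $\delta$ and rescale $e$ to arrange $\delta=1$. This does not change $G$.
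* A group of type $G_2$ is the automorphism group of an octonion algebra [KMRT, §25]. Equivalently, it is the stabilizer of the norm $Q$ and the 3-form $\Phi(X,Y,Z)=-\operatorname{tr}((XY)Z)$ on the trace-zero octonions. Over a finite separable extension the algebra splits, and in vector-matrix coordinates these tensors take the standard form
$$Q=\sum_{i=1}^3u_iw_i-\alpha^2,\qquad 
\Phi=\alpha\wedge\sum_{i=1}^3u_i\wedge w_i+u_1\wedge u_2\wedge u_3+w_1\wedge w_2\wedge w_3.\tag{1}$$
In characteristic $\neq 2,3$ this group is also the stabilizer of $\Phi$ in $\mathrm{SL}(V)$, which is the definition in [HN].

A $G$-reduction of a rank $N$ vector bundle is a system of tensors étale locally isomorphic to the one on $V$. In the three cases, the following data therefore give a $G$-reduction:

* any nondegenerate alternating form;
* any symmetric form, together with a generator of the top exterior power for which the Gram determinant is $\delta$ (locally, diagonalize and extract square roots);
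* any pair $(Q,\Phi)$ given by (1) in some linear coordinates.

A map to $[\mathfrak g/G]$ is such a bundle with an endomorphism $X$ under which the tensors are *invariant*. For a multilinear form $\psi$ this means $\sum_i\psi(r_1,\dots,Xr_i,\dots)=0$. For a generator of the top exterior power it means $\operatorname{tr}X=0$.

### The invariants

Write $g=x^{2n-2}+a_2x^{2n-4}+\dots+a_{2n-2}$. For $\mathrm{SO}_{2n}$, let $p(X)=\operatorname{Pf}(JX)$, so that $p(X)^2=\delta\det X$. The ring $A$ is the following polynomial ring.

| $G$ | $A$ | $f$ |
|---|---|---|
| $\mathrm{Sp}_{2n}$ | $k[a_2,a_4,\dots,a_{2n}]$ | $x^2g+a_{2n}$ |
| $\mathrm{SO}_{2n+1}$ | $k[a_2,a_4,\dots,a_{2n}]$ | $x(x^2g+a_{2n})$ |
| $\mathrm{SO}_{2n}$ | $k[a_2,a_4,\dots,a_{2n-2},p]$ | $x^2g+p^2/\delta$ |
| $G_2$ | $k[a,b]$ | $x\big((x^3-ax)^2-2b\big)$ |

This classical table is also the starting point of [HN]. We recall why it holds in every characteristic $\ne2$. We may assume $k$ algebraically closed. No root vanishes on the Lie algebra $\mathfrak t$ of a maximal torus. Hence $G\cdot\mathfrak t$ is dense in $\mathfrak g$, and $A$ embeds in $k[\mathfrak t]^W$. It remains to see that the listed invariants generate the latter ring.

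For the classical groups, $k[\mathfrak t]^W$ is generated by the elementary symmetric functions of the $t_i^2$, with the last replaced by $t_1\cdots t_n$ for $\mathrm{SO}_{2n}$. For $G_2$ the weights are $0,\pm t_1,\pm t_2,\pm t_3$ with $\sum t_i=0$, and $W=S_3\times\{\pm1\}$. Write $\prod(x-t_i)=x^3-ax-c$. The group $S_3$ acts faithfully on $k[\mathfrak t]$, which is free of rank $6$ over the normal ring $k[a,c]$. So $k[\mathfrak t]^{S_3}=k[a,c]$ and $k[\mathfrak t]^W=k[a,c^2]$, where $c^2=2b$.

Except for $\mathrm{SO}_{2n}$, the coefficients of $f$ generate $A$. This gives the closed embedding. It also shows that a map $\mathfrak c\to[\mathfrak g/G]$ is a section as soon as its endomorphism has characteristic polynomial $f$, as multiplication by $x$ on $B$ does. For $\mathrm{SO}_{2n}$ we must also check that the Pfaffian is $p$.

## 3. Proof for $G_2$

Put $z=x^3-ax$, so that $xz^2=2bx$ in $B$. The polynomials
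$$(v_0,\dots,v_6)=(1,\ x,\ x^2,\ z,\ xz,\ x^2z,\ z^2-b)$$
are monic of degrees $0,\dots,6$. They therefore form a basis of $B$, with wedge product $1\wedge x\wedge\dots\wedge x^6$. We have $xv_i=v_{i+1}$ for $i=0,1,3,4$, and
$$xv_2=v_3+av_1,\qquad xv_5=(z+ax)z=v_6+av_4+bv_0,\qquad xv_6=bv_1 .$$
So multiplication by $x$ has the traceless matrix
$$X=\begin{pmatrix}
0&0&0&0&0&b&0\\
1&0&a&0&0&0&b\\
0&1&0&0&0&0&0\\
0&0&1&0&0&0&0\\
0&0&0&1&0&a&0\\
0&0&0&0&1&0&0\\
0&0&0&0&0&1&0
\end{pmatrix}.$$

Let $\xi_0,\dots,\xi_6$ be the dual basis, and write $[ijl]=\xi_i\wedge\xi_j\wedge\xi_l$. Define
$$\phi=[036]-2[045]-[126]+[135]-[234],$$
$$Q=2\xi_0\xi_6-2\xi_1\xi_5+2\xi_2\xi_4-\xi_3^2 .$$
The pair $(Q,-2\phi)$ is exactly the standard pair (1) in the coordinates
$$\alpha=\xi_3,\qquad u=(2\xi_0,\,2\xi_4,\,\xi_5),\qquad w=(\xi_6,\,\xi_2,\,-2\xi_1).$$
It therefore defines a $G$-reduction of $B$.

To check invariance, let $D$ be the derivation extending $\xi\mapsto\xi\circ X$. The coefficients of $D\xi_0,\dots,D\xi_6$ are the rows of $X$. The Leibniz rule gives
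$$\begin{aligned}
D[036]&=[026]+[035]-b[356],\\
D[045]&=[035],\\
D[126]&=[026]+[125],\\
D[135]&=[035]+[125]+[134]+a[235]+b[356],\\
D[234]&=[134]+a[235].
\end{aligned}$$
Adding these with coefficients $1,-2,-1,1,-1$ gives $D\phi=0$. Likewise
$$\begin{aligned}
\tfrac12DQ={}&(\xi_0\xi_5+b\xi_5\xi_6)-(\xi_0\xi_5+a\xi_2\xi_5+b\xi_5\xi_6+\xi_1\xi_4)\\
&+(\xi_1\xi_4+\xi_2\xi_3+a\xi_2\xi_5)-\xi_2\xi_3=0 .
\end{aligned}$$
Thus multiplication by $x$ defines a map $\mathfrak c\to[\mathfrak g/G]$. Its characteristic polynomial is $f$, so it is a section. $\square$

For split $G_2$ this proves slightly more: the matrix $X$ is a section of $\mathfrak g\to\mathfrak c$ itself.

## 4. Proof for the classical groups

**A basis.** For $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, put $m=N-1$. Then $R=B$ has basis $1,x,\dots,x^m$.

For $\mathrm{SO}_{2n}$, put $m=N-2$, the degree of $g$. We claim that
$$R=A[x,y]/(xy-p,\ y^2+\delta g),\quad\text{with basis }1,x,\dots,x^m,y.$$
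Call this quotient ring $R'$. The relations $xy=p$ and $y^2=-\delta g$, and their consequence $\delta xg=-py$, show that the span of the listed elements is stable under $x$ and $y$. So these $2n$ elements span $R'$.

Inverting $p$ makes $x$ a unit in both $R'$ and $B$, and substituting $y=p/x$ gives $R'[1/p]=B[1/p]$. This module is free of rank $2n$, so our generators are linearly independent. It also follows that $B\subset R'\subset B[1/p]$, and that $x$ has characteristic polynomial $f$ on $R'$.

Finally, $R'$ is normal. For $n\ge2$ its two relations eliminate $p$ and $a_{2n-2}$, leaving a polynomial ring. For $n=1$ it is the smooth algebra $k[x,y]/(y^2+\delta)$. Being finite and birational over $B$, it is the normalization $R$.

**The form.** In all three cases, let $r\mapsto\bar r$ be the $A$-algebra involution of $R$ that negates $x$, and also $y$ when present. Let $\lambda:R\to A$ be the coefficient of $x^m$ in the basis above. Define
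$$\omega(r,r')=\lambda(\bar r\,r').\tag{2}$$
Since $\bar x=-x$, this form is invariant under multiplication by $x$. Since $\lambda(\bar r)=(-1)^m\lambda(r)$, it is alternating for $\mathrm{Sp}_{2n}$ and symmetric for the orthogonal groups. By definition,
$$\omega(x^i,x^j)=\begin{cases}0&\text{if }i+j<m,\\(-1)^i&\text{if }i+j=m.\end{cases}$$
So the Gram matrix of $1,x,\dots,x^m$ is triangular about the antidiagonal, with determinant
$$(-1)^{m(m+1)/2}\prod_{i=0}^m(-1)^i=1.$$
For $\mathrm{SO}_{2n}$ we also have $\omega(x^i,y)=0$ for $0\le i\le m$, because $x^iy$ is $y$ or $px^{i-1}$. Moreover $\omega(y,y)=\lambda(\delta g)=\delta$.

Thus $\omega$ is nondegenerate, and in both orthogonal cases its Gram determinant is $\delta$. So $\omega$ defines a $G$-reduction, together with the wedge product $\varepsilon$ of the basis in the orthogonal cases. Multiplication by $x$ has characteristic polynomial $f$, hence trace zero. It therefore defines a map $\mathfrak c\to[\mathfrak g/G]$, which is a section for $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$.

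For $\mathrm{SO}_{2n}$, the Pfaffian of $x$ has square $\delta\det(x)=p^2$. As $A$ is a domain, it equals $\pm p$. Replacing $\varepsilon$ by $-\varepsilon$ changes its sign. So exactly one of $\pm\varepsilon$ gives a section, and we take that one. This completes the proof of the theorem. $\square$

## 5. Complement: the tensors are unique

In [HN], "canonical" means free of choices, and the formulas above are canonical in that sense. They also have an intrinsic characterization, which the proof of the theorem does not need.

Grade $A$ by the degree of invariant polynomials, and grade $R$ by $\deg x=1$ and $\deg y=n-1$. Say that an $A$-multilinear form has *weight* $d$ if it lowers total degree by $d$. For $G_2$, put $m=6$ and let $\omega$ be the symmetric form with $\omega(r,r)=Q(r)$.

**Proposition.**

1. *The form $\omega$ is the only invariant $(-1)^m$-symmetric bilinear form on $R$ of weight $m$ with $\omega(1,x^m)=1$.*
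2. *For $G_2$, the form $\phi$ is the only invariant alternating 3-form on $B$ of weight $9$ with $\phi(1,x^3,x^6)=1$.*

*Proof.* The weights and normalizations are visible in the formulas, since each $v_i$ is homogeneous of degree $i$. We prove uniqueness.

(1) Let $\psi$ be such a form. Invariance gives $\psi(r,r')=\psi(1,\bar rr')$ for $r\in B$. For $\mathrm{SO}_{2n}$ this extends to $r\in R$ by inverting $p$. The linear form $\psi(1,\cdot)$ kills $x^i$ for $i<m$, by degree. It kills $y$, because $\psi(1,y)=\psi(y,1)=-\psi(1,y)$. So it is $\lambda$, and $\psi$ is given by (2).

(2) Let $S\subset A[x_1,x_2,x_3]$ be the ring of symmetric polynomials, and let $\Delta$ be the Vandermonde determinant. The map
$$r_1\wedge r_2\wedge r_3\longmapsto\det(r_i(x_j))/\Delta$$
identifies $\bigwedge^3_AA[x]$ with $S$. It lowers degrees by $3$ and turns the derivation induced by $x$ into multiplication by $\sigma=x_1+x_2+x_3$. The kernel of $\bigwedge^3A[x]\to\bigwedge^3B$ consists of the antisymmetrizations of multiples of $f(x_1)$, so it corresponds to an ideal $I\subset S$. Invariant 3-forms of weight $9$ are therefore linear forms of weight $6$ on $C=S/(I,\sigma)$.

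Let $c_0+c_1x+c_2x^2$ be the remainder of $f$ modulo $\prod(x-x_j)$. Then $c_1$ and $c_2$ lie in $I$, being the images of $1\wedge f\wedge x^2$ and $1\wedge x\wedge f$. Write $S/(\sigma)=A[s,t]$, where $\prod(x-x_j)=x^3-(a+s)x-t$. Modulo this cubic we have $z\equiv sx+t$, and so
$$f\equiv 2st\,x^2+(s^3+as^2+t^2-2b)\,x+s^2t .$$
Hence $st=0$ and $t^2=2b-as^2-s^3$ in $C$, and consequently $s^4=2bs-as^3$. Thus $C$ is spanned over $A$ by $1,s,t,s^2,s^3$, of degrees $0,2,3,4,6$. A linear form of weight $6$ kills the first four and sends $s^3$ into $k$. The space of such forms has dimension at most one over $k$. $\square$

The tensors of [HN] are invariant and have these same weights [HN, §6]. They therefore agree with ours up to nonzero constants.

**Remark on characteristic 2.** The theorem as stated fails there. For $\mathrm{SO}_3=\mathrm{PGL}_2$, the trace $\tau$ of $2\times2$ matrices is a linear invariant on $\mathfrak{pgl}_2$, while $f=x(x^2+\tau^2)$. So the coefficients of $f$ do not generate $A$, and the map of Chevalley quotients is not a closed embedding.
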